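\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Learning in Games: Fast Convergence to the\\ Exact Price of Anarchy with Realized Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that learning dynamics can reach the \emph{exact} price of anarchy of a smooth game at a nearly $1/T$ rate, even though each player sees only its costs against the actions that the others actually played. Under this realized feedback, Foster et al.\ \cite{FLLST16} obtained a fast rate by giving up an $\epsilon$ in the approximation ratio, which amounts to a $T^{-1/2}$ rate for the exact ratio. We remove the $\epsilon$. With $n$ players, $d$ actions and a shared random clock, a simple switching rule converges at rate $O(n^2d\log T/T)$ in expectation, and a variant loses two logarithms to hold with high probability. With private randomness only, we obtain the rate $\mathrm{poly}(n)\,d/T^{1-\alpha}$ with high probability for every fixed $\alpha>0$. All three results follow from bounds on individual regret that hold in every finite game. Comparable bounds were previously known under expectation feedback.

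We also show that a polynomial dependence on $d$ is necessary: for $\log d\le T\le d^{1/3}$, no dynamics with realized feedback improve on the rate $n\sqrt{\log d/T}$.
\end{abstract}

\section{Introduction}

Suppose that $n$ players with $d$ actions each play a game for $T$ rounds, and that each adapts to the costs it observes. If the game is $(\lambda,\mu)$-smooth and all regrets vanish, the average social cost approaches at most $\lambda/(1-\mu)$ times the optimum \cite{Rou15}. The regrets determine how fast this happens. Against an adversary they must grow like $\sqrt T$, but players who all follow a suitable rule can do much better.

Syrgkanis et al.\ \cite{SALS15} showed that optimistic algorithms keep the sum of the regrets bounded. Individual regret was later reduced to polylogarithmic \cite{DFG21}, logarithmic \cite{FAL22} and, very recently, constant in $T$ \cite{LFO26,ALM26}. The best bound is now $O(\sqrt n\log d)$ \cite{SP26,HL26}. These results all use \emph{expectation feedback}: a player is told its costs averaged over the opponents' mixed strategies. If it sees only sampled actions, its cost vector fluctuates by a constant from round to round, and the analyses give nothing better than $\sqrt T$.

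Foster, Li, Lykouris, Sridharan and Tardos \cite{FLLST16} treated this \emph{realized feedback} by relaxing the target. Their main theorem states that Hedge, and every other algorithm with their Low Approximate Regret property and parameter $O(\log d)$, satisfies
\begin{equation}\label{eq:old}
\frac1T\sum_t\E[C(s^t)]\le\frac{\lambda}{1-\mu-\epsilon}\,\opt+\frac{O(n\log d)}{(1-\mu-\epsilon)\,\epsilon\, T},
\end{equation}
where $C$ is the social cost. Measured against the exact ratio $\lambda/(1-\mu)$, the best choice of $\epsilon$ leaves an error of order $\sqrt{n\,\opt\log d/T}$. To our knowledge, this $T^{-1/2}$ rate has not been improved for general smooth games with a polynomial dependence on $n$ and $d$, and neither has the $\sqrt T$ bound on regret.

We keep realized feedback and take $\epsilon=0$. Our results are the following.
\begin{itemize}\setlength{\itemsep}{0pt}
\item With a shared random clock, the rate is $O(n^2d\log T/T)$ in expectation and $O(n^2d\log^3T/T)$ with high probability.
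\item Without any shared randomness, the rate is $O_K(n^{O(K^3)}d\log T/T^{1-1/K})$ with high probability, for every integer $K\ge1$.
\item The same rates hold for each player's average regret, in any finite game, smooth or not.
\item The rate $O(n\log d/T)$ is impossible at $\epsilon=0$. In fact \eqref{eq:old} is optimal for short horizons.
\end{itemize}

Our players do not draw a fresh action in each round. They hold an action, and one player at a time compares it with an alternative proposed by exponential weights. The analysis does not bound the regret of one player at a time. It follows the joint probability density of all actions and cumulative regrets. The switching rule is chosen so that, in every game, it preserves an explicit measure whose density decays exponentially in the regrets. After $T$ rounds the regrets lie in a region of volume $T^{O(nd)}$, so they are unlikely to be much larger than $nd\log T$ divided by the learning rate.

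Several ingredients are borrowed. Switching with inertia is the basis of regret matching \cite{HM00}, the comparison step is proportional imitation \cite{Sch98}, and random revision times are standard in evolutionary game theory \cite{Blu93}. Choosing jump rates to balance a deterministic flow is the idea behind the zig-zag sampler \cite{BFR19}. Volume preservation has been used to prove recurrence of learning dynamics \cite{MPP18}. We control positive parts of regrets with an extra zero coordinate, as in the lifting of \cite{FAL22}.

In Section~\ref{sec:shared} we prove the results for a shared clock. In Section~\ref{sec:private} we replace the shared clock by private dice, designed so that the players never move simultaneously and yet their moves look like independent Poisson arrivals up to order $K$. Section~\ref{sec:lower} gives the lower bound and says what remains open.

\section{Repeated Games and Learning Dynamics}\label{sec:model}

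Throughout, $n,d,T\ge2$ and $\log$ is the natural logarithm. Player $i$ has action set $[d]$ and an unknown cost function $\cost_i:[d]^n\to[0,1]$. In round $t$ the players choose a profile $s^t$, and player $i$ observes the vector $(\cost_i(y,s^t_{-i}))_{y\in[d]}$. It sees neither the actions nor the costs of the others, and there is no communication. Each player knows $n$ and its own index.

Let $g_{i,y}(s)=\cost_i(s)-\cost_i(y,s_{-i})\in[-1,1]$. Player $i$ can compute $g_i(s^t)\in\mathbb R^d$ from its feedback. We write $g(s)\in\mathbb R^{nd}$ for the list of these vectors, $[x]_+=\max\{x,0\}$, and
\[
\Reg_i(t)=\max_y\sum_{t'\le t}g_{i,y}(s^{t'}),\qquad \R=\max_{t\le T}\sum_i[\Reg_i(t)]_+ .
\]
These are the regrets of the actions actually played.

\paragraph{Learning Dynamics}
Fix a learning rate $\eta>0$. Player $i$ holds an action $s_i$ and a score vector $r_i\in\mathbb R^d$, drawn privately and uniformly from $[d]\times[0,1]^d$ at the start. Its weights are
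\[
w_{i,y}=\frac{e^{r_{i,y}}}{Z(r_i)},\qquad Z(r_i)=1+\sum_ye^{r_{i,y}}.
\]
In each round every player plays the action it holds. The state $(s,r)$ changes through two operations.
\begin{itemize}\setlength{\itemsep}{0pt}
\item \emph{Scoring with weight $\tau$.} After each round except the first, every player adds $\eta\tau g_i(s)$ to $r_i$.
\item \emph{Revision with strength $\alpha\in[-1,1]$.} Between two rounds, at most one player $i$ revises. It switches to action $y$ with probability $w_{i,y}[\alpha g_{i,y}(s)]_+$, and otherwise keeps its action.
\end{itemize}
A revision uses only the feedback of the preceding round. A \emph{clock} specifies who revises when, and the values of $\tau$ and $\alpha$. Our algorithms differ only in their clocks and learning rates.

We describe the law of $(s,r)$ by a density with respect to counting measure times Lebesgue measure. Scoring is a translation for each $s$, so the two operations transform a density $p$ by
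\begin{align*}
(F_\tau p)(s,r)&=p(s,r-\eta\tau g(s)),\\
(P_i^\alpha p)(s,r)&=p(s,r)\Big(1-\sum_yw_{i,y}[\alpha g_{i,y}(s)]_+\Big)+w_{i,s_i}\sum_yp((y,s_{-i}),r)\,[-\alpha g_{i,y}(s)]_+ .
\end{align*}
The second formula uses $g_{i,s_i}(y,s_{-i})=-g_{i,y}(s)$. Both operators are linear and preserve nonnegativity. We compare all densities with the following function, which has infinite total mass:
\[
\psi(s,r)=\prod_i\frac{e^{r_{i,s_i}}}{Z(r_i)^2}.
\]

\begin{definition}[Near Invariance]\label{def:ni}
The dynamics satisfy \emph{Near Invariance} if the rounds after the first are divided into consecutive phases of at most $B\le1/(n\eta)$ rounds, every such round is scored with weight $1$, and every phase transforms the density of the state by the same Markov operator $M$, where
\[
M\psi\le(1+1/T)\,\psi\quad\text{pointwise.}
\]
\end{definition}

\paragraph{Smooth Games}
Let $C(s)=\sum_i\cost_i(s)$ and $\opt=\min_sC(s)$.

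\begin{definition}[Smooth game \cite{Rou15}]
For $\lambda>0$ and $0\le\mu<1$, a game is $(\lambda,\mu)$-smooth if $\sum_i\cost_i(s_i',s_{-i})\le\lambda C(s')+\mu C(s)$ for all profiles $s,s'$.
\end{definition}

Taking $s'$ to be an optimal profile $s^*$ and summing over rounds gives, for every sequence of play,
\begin{equation}\label{eq:smooth}
\frac1T\sum_tC(s^t)\le\frac{\lambda}{1-\mu}\,\opt+\frac1{(1-\mu)T}\sum_i\sum_tg_{i,s_i^*}(s^t).
\end{equation}
The double sum is at most $\R$.

\section{Learning in Games with a Shared Clock}\label{sec:shared}

Everything rests on one identity: a revision changes $\psi$ in exactly the way needed to offset the motion of that player's scores.

\begin{lemma}\label{lem:balance}
In every game, $P_i^\alpha\psi=\psi+\frac\alpha2\ip{\nabla_{r_i}\psi,g_i}$.
\end{lemma}
\begin{proof}
We have $w_{i,s_i}\psi((y,s_{-i}),r)=w_{i,y}\psi(s,r)$ and $[-x]_+-[x]_+=-x$. Hence $P_i^\alpha\psi=\psi\,(1-\alpha\ip{w_i,g_i})$. Since $g_{i,s_i}(s)=0$, we also have $\ip{\nabla_{r_i}\log\psi,g_i}=-2\ip{w_i,g_i}$.
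\end{proof}

We use two further facts about $\psi$. The initial density $p_0$ equals $d^{-n}$ on its support, where $\psi\ge(1+ed)^{-2n}$, and $(1+ed)^2/d\le14d\le6^d$. This gives the first inequality below, and the second is immediate:
\begin{equation}\label{eq:facts}
p_0\le6^{nd}\psi,\qquad \sum_s\psi(s,r)\prod_iZ(r_i)=\prod_i\frac{Z(r_i)-1}{Z(r_i)}\le1.
\end{equation}

\begin{proposition}\label{prop:ni}
In any game, dynamics with Near Invariance satisfy $\E[e^{\eta\R}]\le(7T)^{2nd}$. In particular, with probability at least $1-\delta$,
\[
\R\le\frac{2nd\log(7T)+\log(1/\delta)}{\eta}.
\]
\end{proposition}
\begin{proof}
Let $r^{(k)}$ be the scores after $k<T$ phases, continuing the game beyond round $T$ if necessary. By \eqref{eq:facts} and induction, the state then has density at most $e\,6^{nd}\psi$. A phase moves each score by at most $\eta B\le1$, so $r^{(k)}\in[-T,T+1]^{nd}$. Integrating the second inequality of \eqref{eq:facts} over this box gives
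\[
\E\prod_iZ(r_i^{(k)})\le e\,(6(2T+1))^{nd}\le e\,(15T)^{nd}.
\]
Suppose that $k$ phases are complete after round $t\le T$. At most $B$ rounds lie outside them, the initial scores are nonnegative, and $\log Z(r_i)\ge[\max_yr_{i,y}]_+$. Thus $\eta[\Reg_i(t)]_+\le\log Z(r_i^{(k)})+\eta B$. It follows that $e^{\eta\R}\le e\sum_{k<T}\prod_iZ(r_i^{(k)})$, whose expectation is at most $e^2T(15T)^{nd}\le(7T)^{2nd}$. Markov's inequality gives the tail bound.
\end{proof}

\paragraph{Examples of Clocks}
In this section the players share a random sequence that is independent of the game. The first clock makes $\psi$ exactly invariant, at the price of random scoring weights.

\begin{example}[Exponential clock]
Let $\eta=1/(2n)$. Before each round $t\ge2$, a uniformly random player revises with strength $1$. The round is scored with an independent weight $\tau_t\sim\mathrm{Exp}(1)$, common to all players.
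\end{example}

\begin{proposition}\label{prop:exp}
With the exponential clock, in any game and for every $T$,
\[
\sum_i\Big[\max_y\E\sum_{t\le T}g_{i,y}(s^t)\Big]_+\le2n^2d\log(42T).
\]
\end{proposition}
\begin{proof}
Fix $(s,r)$ and let $f(\tau)=\psi(s,r-\eta\tau g(s))$. By Lemma~\ref{lem:balance},
\begin{equation}\label{eq:phase}
\Big(F_\tau\,\frac1n\sum_iP_i^\alpha\psi\Big)(s,r)=f(\tau)-\frac{\alpha}{2n\eta}f'(\tau).
\end{equation}
Here $\alpha=2n\eta=1$. Since $f$ is bounded, $\int_0^\infty e^{-\tau}(f-f')\,d\tau=f(0)$. So each round preserves $\psi$, and the state has density at most $6^{nd}\psi$ at all times.

Let $r$ be the scores after round $T$, and let $q(r)=(2T)^{-nd}e^{-\|r\|_1/T}$, a probability density on $\mathbb R^{nd}$. By \eqref{eq:facts}, $\E[q(r)\prod_iZ(r_i)]\le6^{nd}$. Jensen's inequality and $\E|r_{i,y}|\le T$ give
\[
\sum_i\E\log Z(r_i)\le nd\log(12eT).
\]
Because $\tau_t$ is independent of $s^t$, we have $\E r_{i,y}\ge\eta\,\E\sum_{t=2}^Tg_{i,y}(s^t)$. Also $\log Z(r_i)\ge[r_{i,y}]_+$ for every $y$. Adding at most $n$ for the first round, the total is at most $2n^2d\log(12eT)+n\le2n^2d\log(42T)$.
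\end{proof}

For a high probability bound, the scores should record the true regret. So instead of weighting a round by $\tau$, we hold the profile for $\tau$ rounds. This calls for an integer-valued substitute for the exponential distribution.

\begin{lemma}\label{lem:quad}
Let $\ell\ge1$ and $B=4\ell^2$. There is a distribution of pairs $(\tau,\theta)\in\{1,\dots,B\}\times\{-1,1\}$ such that $\E[p(\tau)-2B\theta p'(\tau)]=p(0)$ for all polynomials $p$ of degree at most $\ell$.
\end{lemma}

\begin{example}[Integer clock]
Let $\ell=\lceil\log_2(5T)\rceil$, $B=4\ell^2$ and $\eta=1/(16nB)$. For each phase draw $(\tau,\theta)$ as in Lemma~\ref{lem:quad}. An independent, uniformly random player revises with strength $\theta/4$. The resulting profile is played for $\tau$ rounds, each scored with weight $1$.
\end{example}

\begin{proposition}\label{prop:int}
The integer clock satisfies Near Invariance in every game.
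\end{proposition}

Lemma~\ref{lem:quad} and Proposition~\ref{prop:int} are proved in Appendix~\ref{app:shared}. The distribution of $(\tau,\theta)$ solves a linear program with $2B$ variables. With either clock a player spends $O(d)$ time per round on its state.

\paragraph{Main Result for a Shared Clock}
Combining \eqref{eq:smooth} with Propositions~\ref{prop:ni}--\ref{prop:int} gives our main theorem.

\begin{theorem}\label{thm:main}
Consider any $(\lambda,\mu)$-smooth game with realized feedback. With the exponential clock, for every $T$,
\[
\frac1T\sum_t\E[C(s^t)]\le\frac{\lambda}{1-\mu}\,\opt+\frac{2n^2d\log(42T)}{(1-\mu)\,T}.
\]
With the integer clock, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\frac1T\sum_tC(s^t)\le\frac{\lambda}{1-\mu}\,\opt+\frac{R}{(1-\mu)\,T},\qquad R=O\big(n\log^2T\,(nd\log T+\log(1/\delta))\big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
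With the integer clock, each of the following holds with probability at least $1-\delta$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item In any game, every player has regret at most $R$. Hence the empirical distribution of $s^1,\dots,s^T$ is an $(R/T)$-approximate coarse correlated equilibrium.
\item Suppose that a player changes to Hedge if its regret ever exceeds $R$. This leaves the self-play guarantee intact, and against arbitrary opponents its regret is at most $R+O(\sqrt{T\log(d/\delta)})$.
\item In a $(\lambda,\mu)$-smooth mechanism \cite{ST13} with utilities in $[0,1]$ and nonnegative payments, the average welfare is at least $(\lambda\,\opt-R/T)/\max\{1,\mu\}$, where $\opt$ is the optimal welfare.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part restates $\R\le R$. On that event nobody changes to Hedge. Against arbitrary opponents, the regret is at most $R+1$ before the change, and the usual bound for Hedge applies after it. For the last part, use the costs $1-u_i$. Smoothness provides a fixed $s^*$ with $\sum_iu_i(s_i^*,s_{-i})\ge\lambda\opt-\mu\sum_ip_i(s)$ for all $s$, where $p_i$ is the payment of $i$. So the average of $\sum_iu_i+\mu\sum_ip_i$ is at least $\lambda\opt-R/T$, and the welfare is $\sum_i(u_i+p_i)$.
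\end{proof}

\paragraph{Comparison with Foster et al.\ \cite{FLLST16}}
Theorem~\ref{thm:main} uses the same feedback as \eqref{eq:old}, removes the loss in the ratio, and adds a polylogarithmic bound on individual regret. For fixed $\lambda$ and $\mu$, it improves on every choice of $\epsilon$ in \eqref{eq:old} once $T\gg n^3d^2\log^2T/\opt$. Their theorem keeps two advantages. It covers a large class of algorithms that need no coordination, and for fixed $\epsilon$ its additive term is smaller. Figure~\ref{fig:cmp} lists the rates.

\begin{figure}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & Feedback & Shared randomness & Rate to $\frac{\lambda}{1-\mu}\opt$\\
\hline
\cite{SP26,HL26} & Expected & No & $n^{3/2}\log d/T$\\
\cite{FLLST16}, best $\epsilon$ & Realized & No & $n\sqrt{\log d/T}$\\
Theorem~\ref{thm:main} & Realized & Yes & $n^2d\log T/T$\\
Theorem~\ref{thm:private} & Realized & No & $n^{O(K^3)}d\log T/T^{1-1/K}$\\
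\hline
\end{tabular}
\caption{Rates in expectation, for fixed $\lambda,\mu,K$ and $\opt\le n$.}\label{fig:cmp}
\end{figure}

\section{Learning without Shared Randomness}\label{sec:private}

In continuous time no shared clock would be needed, since independent Poisson clocks never ring together. In discrete time they do. Giving each player its own rounds prevents this, but biases the order in which players move. We cancel the bias to any fixed order.

\begin{lemma}[Fair dice]\label{lem:dice}
For all $K\ge1$ and $m\ge2$ there are an integer $N=O_K(m^{3K^3})$ and probability measures $\nu_1,\dots,\nu_m$, with pairwise disjoint supports in $\{1/N,\dots,(N-1)/N\}$, such that
\begin{equation}\label{eq:fair}
\int_{t_1<\dots<t_k}p(t)\,d\nu_{u_1}(t_1)\cdots d\nu_{u_k}(t_k)=\int_{0<t_1<\dots<t_k<1}p(t)\,dt
\end{equation}
for all distinct $u_1,\dots,u_k$ and all polynomials $p$ with $k+\deg p\le K$.
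\end{lemma}

For $p=1$ this says that any $K$ of the dice produce a uniformly random order, a weighted and $K$-wise version of permutation-fair dice \cite{FGHP23,GHR26}. We also need the polynomial moments, and a grid of size polynomial in $m$. The dice do not depend on the game. Our proof obtains them from a fixed point theorem, and we make no claim about the time needed to compute them.

\begin{example}[Private clock]
Fix $K$, take the dice of Lemma~\ref{lem:dice} with $m=nK$, and give $K$ of them to each player. Let $h=(61T)^{-1/K}/(8n)$ and $\eta=h/N$. A phase has $N$ rounds, each scored with weight $1$. At its start, player $i$ privately draws $k_i\sim\mathrm{Poisson}(2h)$ and rolls its first $\min\{k_i,K\}$ dice. For each outcome $j/N$, it revises with strength $1$ after round $j$ of the phase.
\end{example}

The supports are disjoint, so two revisions never coincide.

\begin{proposition}\label{prop:private}
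The private clock satisfies Near Invariance in every game.
\end{proposition}

Appendix~\ref{app:private} proves the lemma and the proposition. Proposition~\ref{prop:ni} and \eqref{eq:smooth} now give a result in which all randomness is private.

\begin{theorem}\label{thm:private}
Fix $K\ge1$. With the private clock, in any game, with probability at least $1-\delta$,
\[
\R\le R_K=O_K\big(n^{4K^3}\,T^{1/K}\,(nd\log T+\log(1/\delta))\big).
\]
If the game is $(\lambda,\mu)$-smooth, then on this event $\frac1T\sum_tC(s^t)\le\frac{\lambda}{1-\mu}\opt+\frac{R_K}{(1-\mu)T}$. Corollary~\ref{cor:main} holds with $R_K$ in place of $R$.
\end{theorem}

\paragraph{Games with Short Descriptions}
For a restricted family of games, polylogarithmic regret is possible with private randomness too, because one fixed schedule works for the whole family.

\begin{proposition}\label{prop:family}
For every finite family $\mathcal G$ of games there is a fixed outcome of the integer clock under which, in each game of $\mathcal G$, with probability at least $1-\delta$,
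\[
\R=O\big(n\log^2T\,(nd\log T+\log(|\mathcal G|/\delta))\big).
\]
\end{proposition}
\begin{proof}
Let $\omega$ be the outcome of the clock. By Propositions~\ref{prop:ni} and~\ref{prop:int}, the sum of $\E[e^{\eta\R}\mid\omega]$ over all games in $\mathcal G$ has mean at most $|\mathcal G|(7T)^{2nd}$. Fix an $\omega$ for which it is at most this value, and apply Markov's inequality.
\end{proof}

This applies, for example, to congestion games and auctions described by polynomially many bits. It also applies to all games with a constant number of players. Rounding the observed costs to multiples of $1/T$ changes $\R$ by at most $n$ and leaves a family with $\log|\mathcal G|\le nd^n\log(T+1)$.

\section{Dependence on the Number of Actions}\label{sec:lower}

One might hope to set $\epsilon=0$ in \eqref{eq:old} and keep the additive term $O(n\log d/T)$. This is impossible.

\begin{theorem}\label{thm:lower}
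Fix $\lambda,\mu$ with $\lambda/(1-\mu)>1$. There are $c,d_0>0$ such that the following holds whenever $n\ge3$, $d\ge d_0$ and $\log d\le T\le d^{1/3}$. For any dynamics with realized feedback, even with shared randomness, some $(\lambda,\mu)$-smooth game has
\[
\frac1T\sum_t\E[C(s^t)]\ge\frac{\lambda}{1-\mu}\,\opt+c\,n\sqrt{\frac{\log d}{T}}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. In this range of $T$, the bound \eqref{eq:old} with the best $\epsilon$ is therefore optimal up to constants. Taking $T=\lfloor d^{1/3}\rfloor$ shows that any rate $f(n,d)\,\mathrm{polylog}(T)/T$ needs $f(n,d)\ge nd^{1/6-o(1)}$. So realized feedback is exponentially harder than expectation feedback in its dependence on $d$.

\paragraph{Comparison to Previous Results}
Lower bounds on the support of approximate equilibria \cite{Alt94,SJFR26} also use random sign matrices, and they limit the regret of each realized sequence. They do not bound expected social cost, since the expected play of a randomized algorithm can have large support.

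\paragraph{What Remains Open}
We do not obtain a rate of $\mathrm{poly}(n,d,\log T)/T$ for all games with private randomness alone; Theorem~\ref{thm:private} loses a factor $T^{1/K}$. We also do not know whether the $\log T$ in Theorem~\ref{thm:main} is necessary, or where the right coefficient lies between $nd^{1/6}$ and $n^2d$. Our results do not cover the bandit and dynamic population settings of \cite{FLLST16}.

\appendix
\section*{APPENDIX}

\section{Supplementary Material for Section~\ref{sec:shared}}\label{app:shared}

\subsection{Proof of Lemma~\ref{lem:quad}}

We must show that the functional $p\mapsto p(0)$ lies in the convex hull of the $2B$ functionals $p\mapsto p(\tau)-2B\theta p'(\tau)$. If it does not, separation gives a polynomial $p$ of degree at most $\ell$ with
\begin{equation}\label{eq:sep}
p(\tau)-p(0)>2B|p'(\tau)|\qquad\text{for all }\tau\in\{1,\dots,B\}.
\end{equation}
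Let $\|\cdot\|$ be the supremum norm on $[0,B]$. The Markov brothers' inequality \cite{BE95} states that $\|q'\|\le(2\ell^2/B)\|q\|$ whenever $\deg q\le\ell$. Hence $\|p''\|\le\|p'\|/2$. Every point of $[0,B]$ is within distance $1$ of $\{1,\dots,B\}$, so some $\tau$ in this set has $|p'(\tau)|\ge\|p'\|/2$. Then $p(\tau)-p(0)\le B\|p'\|\le2B|p'(\tau)|$, contradicting \eqref{eq:sep}. \qed

\subsection{Proof of Proposition~\ref{prop:int}}

We first record that $\psi$ and the weights are stable under small complex shifts.

\begin{lemma}\label{lem:complex}
Let $r\in\mathbb R^{nd}$. The functions $\psi(s,r+\xi)$ and $w_{i,y}(r+\xi)$ are analytic on a neighborhood of $\{\xi\in\mathbb C^{nd}:\|\xi\|_\infty\le1/(4n)\}$. On this set,
\[
|\psi(s,r+\xi)|\le3\psi(s,r),\qquad|w_{i,y}(r+\xi)|\le2w_{i,y}(r).
\]
\end{lemma}
\begin{proof}
We have $|e^{\xi_{i,y}}-1|\le e^{1/(4n)}-1\le1/(3n)$, and so $|Z(r_i+\xi_i)/Z(r_i)-1|\le1/(3n)$. The modulus of $\psi$ grows by a factor of at most $e^{1/4}(1-\frac1{3n})^{-2n}\le\frac94e^{1/4}<3$. That of a weight grows by at most $(1+\frac1{3n})/(1-\frac1{3n})\le2$.
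\end{proof}

A phase has at most $B$ rounds, and $n\eta B\le1$. Fix $(s,r)$ and let $f(z)=\psi(s,r-\eta zg(s))$. Since $\alpha/(2n\eta)=2B\theta$, equation \eqref{eq:phase} gives
\[
(M\psi)(s,r)=\E[f(\tau)-2B\theta f'(\tau)].
\]
By Lemma~\ref{lem:complex}, $|f(z)|\le3f(0)$ for $|z|\le4B$. Cauchy's estimate bounds the $k$th Taylor coefficient of $f$ by $3f(0)(4B)^{-k}$. By Lemma~\ref{lem:quad}, the Taylor polynomial of degree $\ell$ contributes exactly $f(0)$ to the expectation. The remaining terms contribute at most
\[
3f(0)\sum_{k>\ell}(1+2k)4^{-k}\le\frac92\,2^{-\ell}f(0)\le\frac{f(0)}T.\qquad\qed
\]

\section{Supplementary Material for Section~\ref{sec:private}}\label{app:private}

\subsection{Proof of Proposition~\ref{prop:private}}

\paragraph{Overview}
We view the phase operator as a function of $h$. By Lemma~\ref{lem:dice}, its Taylor expansion agrees to order $K$ with that of a continuous-time process which preserves $\psi$. Cauchy's estimate bounds the rest.

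A phase has $N$ rounds, and $n\eta N=nh\le1$. Write $P_i=P_i^1$ and $Dp=-\ip{\nabla_rp,g}$. For an analytic function $p$, let $(e^{zD}p)(s,r)=p(s,r-zg(s))$. Scoring $tN$ rounds applies $e^{thD}$. So a phase in which players $i_1,\dots,i_k$ revise at positions $t_1<\dots<t_k$ applies, with $z=h$, the operator
\[
W_z=e^{z(1-t_k)D}P_{i_k}e^{z(t_k-t_{k-1})D}\cdots P_{i_1}e^{zt_1D}.
\]
Therefore $M=M_h$, where
\begin{equation}\label{eq:Mz}
M_z=e^{-2nz}\sum_{k_1,\dots,k_n\ge0}\ \prod_i\frac{(2z)^{k_i}}{k_i!}\ \E[W_z\mid k_1,\dots,k_n],
\end{equation}
and the expectation is over the dice. Fix a real $r$ and let $v_s(z)=(M_z\psi)(s,r)/\psi(s,r)$.

\paragraph{The Low Order Terms Vanish}
Regard \eqref{eq:Mz} as a formal power series in $z$. Terms of order at most $K$ have $k=\sum_ik_i\le K$, so player $i$ rolls exactly $k_i$ dice. For a fixed order of the outcomes, the coefficient of $z^j$ in $W_z$ is a polynomial of degree at most $j$ in $t_1,\dots,t_k$, and it matters only if $k+j\le K$. By \eqref{eq:fair}, we may thus replace the dice by independent uniform points of $[0,1]$. Each sequence of players $(i_1,\dots,i_k)$ arises from $\prod_ik_i!$ orders of the dice. Modulo $z^{K+1}$ we obtain
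\[
M_z\equiv e^{-2nz}\sum_{k\ge0}(2z)^k\sum_{i_1,\dots,i_k}\int_{0<t_1<\dots<t_k<1}W_z\,dt=e^{z\mathcal L},\qquad\mathcal L=D+2\sum_i(P_i-I).
\]
The equality is the iterated Duhamel expansion of the exponential. Lemma~\ref{lem:balance} says that $\mathcal L\psi=0$. Hence $v_s(z)=1+O(z^{K+1})$.

\paragraph{Bounding the Remainder}
Let $|z|\le1/(4n)$ and apply the factors of $W_z$ to $\psi$ one at a time. Let $\varphi$ be the result at position $t\in[0,1]$, after $l$ revisions. We claim that
\[
|\varphi(s,r+\xi)|\le3\cdot5^l\,\psi(s,r)\qquad\text{for all }s\text{ and all }\|\xi\|_\infty\le(1-t)/(4n).
\]
At the start this is Lemma~\ref{lem:complex}. Advancing the position by $\Delta$ shifts the argument by at most $\Delta/(4n)$, which preserves the claim. In the formula for $P_i$, the first term has a coefficient of modulus at most $3$. For the second term, note that
\[
\sum_y|w_{i,s_i}(r+\xi)|\,\psi((y,s_{-i}),r)\le2\psi(s,r)\sum_yw_{i,y}(r)\le2\psi(s,r).
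\]
So a revision multiplies the bound by at most $5$, which proves the claim.

It follows that the series for $v_s$ converges uniformly on $|z|\le1/(4n)$, that $v_s$ is analytic inside this disc, and that
\[
|v_s(z)|\le e^{2n|z|}\sum_k\frac{(2n|z|)^k}{k!}\,3\cdot5^k\le3e^3<61.
\]
Since $4nh=\frac12(61T)^{-1/K}\le\frac12$, Cauchy's estimate gives
\[
|v_s(h)-1|\le61\sum_{j>K}(4nh)^j\le61(4nh)^K\le1/T.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:dice}}

\paragraph{Overview}
Rounding Lebesgue measure to a fine grid makes a small error in each condition \eqref{eq:fair}. We show that every small error of this kind can also be produced by a bounded perturbation of the densities. This is the commutator construction behind the ball--box theorem \cite{Mon02}. Brouwer's theorem then gives a perturbation that cancels its own rounding error. All implied constants depend only on $K$.

\paragraph{Encoding the Conditions}
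Let $\mathcal A$ be the real associative algebra with unit generated by letters $X_{u,j}$, for $u\in[m]$ and $0\le j<K$, in which a word is zero if its length exceeds $K$ or two of its letters have the same first index. There are $O(m^K)$ nonzero words. The $\ell_1$ norm $\|\cdot\|$ of the coefficients is submultiplicative. Let $\mathfrak g\subset\mathcal A$ be the Lie algebra generated by the letters.

We use two classical facts \cite{Reu93}. They hold for Lie series in the free algebra, and pass to $\mathcal A$ because whether a word vanishes depends only on its multiset of letters.
\begin{itemize}\setlength{\itemsep}{0pt}
\item (Baker--Campbell--Hausdorff.) The set $\exp\mathfrak g$ is a group. It is closed, since $\exp$ and $\log$ are mutually inverse polynomial maps here.
\item (Dynkin--Specht--Wever.) If $H=\sum_xc_xx\in\mathfrak g$ is a combination of words of length $k$, then $H=\frac1k\sum_xc_x[x]$, where $[x_1\cdots x_k]=[\cdots[x_1,x_2],\dots,x_k]$.
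\end{itemize}

Let $\phi=(\phi_u)_{u\in[m]}$ be signed measures on $[0,1]$, each a bounded density plus finitely many atoms, with no two sharing an atom. Define
\[
S(\phi)=1+\sum_{k=1}^K\ \sum_{u_l,\,j_l}X_{u_1,j_1}\cdots X_{u_k,j_k}\int_{t_1<\dots<t_k}\prod_lt_l^{j_l}\,d\phi_{u_l}(t_l).
\]
If the measures are purely atomic, $S(\phi)$ is the product over the atoms $t$, in increasing order, of the elements $1+Y=e^Y$ with $Y=\phi_u(\{t\})\sum_jt^jX_{u,j}$. Approximating the densities by atoms shows that $S(\phi)\in\exp\mathfrak g$ in general.

It suffices to find nonnegative measures $\nu_u$ with disjoint supports on the grid such that $S(\nu-\Leb)=1$. Indeed, substitute $\nu_u=\Leb+(\nu_u-\Leb)$ in the left side of \eqref{eq:fair} and expand. The term with only Lebesgue factors is the right side. In any other term, integrating out the Lebesgue variables leaves an iterated integral against the measures $\nu_u-\Leb$ of a polynomial of degree at most $\deg p+k-1<K$. This is zero. The case $k=1$, $p=1$ shows that each $\nu_u$ has mass $1$.

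\paragraph{Factoring into Letters}
We claim that there are a fixed sequence of letters $Y_1,\dots,Y_L$ with $L=O(m^K)$, and continuous functions $a_l$ on the unit ball of $\mathfrak g$, such that
\begin{equation}\label{eq:factor}
e^V=(1+a_1(V)Y_1)\cdots(1+a_L(V)Y_L),\qquad|a_l(V)|=O(\|V\|^{1/K}).
\end{equation}
Suppose that every product of $U$ and $U'$ in which one of them occurs twice is zero. Then $(1+U)^{-1}=1-U$ and
\[
(1+U)(1+U')(1-U)(1-U')=1+[U,U'].
\]
By induction, for a nonzero word $x=x_1\cdots x_k$, the element $1+c[x]$ is a product of at most $4^k$ factors $1\pm|c|^{1/k}x_l$. The pattern of letters and signs is fixed, except that the coefficients of $x_1$ are multiplied by the sign of $c$. All coefficients are continuous in $c$.

Now put $U_1=e^V$. Suppose that $U_k\in\exp\mathfrak g$ and that $U_k-1$ has no terms of degree below $k$. Its part $\sum_xc_xx$ of degree $k$ equals that of $\log U_k$, and so lies in $\mathfrak g$. Set
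\[
Q_k=\prod_x\big(1+c_x[x]/k\big),\qquad U_{k+1}=Q_k^{-1}U_k,
\]
where the product runs over the nonzero words of length $k$ in a fixed order. Then $U_{k+1}\in\exp\mathfrak g$, and by Dynkin's formula $U_{k+1}-1$ has no terms of degree at most $k$. Since $\|[x]\|\le2^k$, we have $\|Q_k^{-1}-1\|\le\exp(2^k\|U_k-1\|)-1$. By induction, $\|U_k-1\|=O(\|V\|)$ for all $k$. Finally $U_{K+1}=1$, so $e^V=Q_1\cdots Q_K$. Factoring each $Q_k$ as above gives \eqref{eq:factor}.

\paragraph{Realizing the Factors by Densities}
Divide $[0,1]$ into $L$ equal intervals $I_1,\dots,I_L$. If $Y_l=X_{u,j}$, let $q_l$ be the polynomial of degree below $K$ with
\[
\int_{I_l}t^{j'}q_l(t)\,dt=\mathbf 1\{j'=j\}\qquad(0\le j'<K).
\]
Rescaling $I_l$ to $[0,1]$ shows that $|q_l|=O(L^K)$ on $I_l$. On this interval give $\phi^V_u$ the density $a_l(V)q_l$, and let all other $\phi^V_{u'}$ vanish.

Only one index $u$ is active on $I_l$, so this interval contributes exactly the factor $1+a_l(V)Y_l$ to $S(\phi^V)$. Hence $S(\phi^V)=e^V$. The densities are $O(L^K\|V\|^{1/K})$. So there is a radius $\beta=\Theta(m^{-K^3})$, with $\beta\le1$, such that for $\|V\|\le\beta$ every $\Leb+\phi_u^V$ has density in $[0,2]$.

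\paragraph{Rounding and the Fixed Point}
Divide $[0,1]$ into $J$ equal cells, numbered $b=0,\dots,J-1$, and let $N=(m+1)J$. Define $\nu_u^V$ by moving the mass that $\Leb+\phi_u^V$ gives to cell $b$ to the point $(b(m+1)+u)/N$ inside that cell. These measures are nonnegative, have disjoint supports, and depend continuously on $V$.

Each coefficient of $S(\nu^V-\Leb)$ differs from that of $S(\phi^V)$ by $O(1/J)$. To see this, write $\phi^V=(\Leb+\phi^V)-\Leb$ and expand both coefficients into integrals against products of nonnegative measures. Before rounding, these have densities at most $2$. Rounding changes a monomial by $O(1/J)$. It changes the order of the points only if two of them share a cell, which happens on a set of measure $O(1/J)$.

The polynomial $\log$ is $O(1)$-Lipschitz on $\{U:\|U-1\|\le3\}$. Thus for a suitable $J=O(m^K/\beta)$,
\[
\|V-\log S(\nu^V-\Leb)\|\le\beta\qquad\text{whenever }\|V\|\le\beta.
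\]
So $V\mapsto V-\log S(\nu^V-\Leb)$ maps a closed ball of $\mathfrak g$ continuously into itself. By Brouwer's theorem it has a fixed point, and there $S(\nu^V-\Leb)=1$. Finally, $N=O(m^{K^3+K+1})=O(m^{3K^3})$. \qed

\section{Supplementary Material for Section~\ref{sec:lower}}\label{app:lower}

\paragraph{Overview}
We first hide a slightly better row in a random zero-sum game. We then add passive players whose costs turn regret against the hidden profile into social cost.

\subsection{A Hidden Row}

Let $b=\sqrt{\log d/(6T)}$. For large $d$ we have $d^{-1/6}\le b<1$. Draw $x^*,y^*\in[d]$ independently and uniformly. Given these, let $A\in\{-1,1\}^{d\times d}$ have independent entries, with mean $-b$ in row $x^*$ and mean $0$ elsewhere.

\begin{lemma}\label{lem:hidden}
Consider any randomized procedure that in each round $t$ selects $(x^t,y^t)$ and then sees row $x^t$ and column $y^t$ of $A$. If $d$ is large and $\log d\le T\le d^{1/3}$, then $\E[A_{x^ty^*}-A_{x^*y^t}]\ge b/2$ for every $t\le T$.
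\end{lemma}
\begin{proof}
We simulate the procedure with a table $\xi\in\{-1,1\}^{d\times T}$ whose entries are independent given $x^*$, with mean $-b$ in row $x^*$ and $0$ elsewhere. In each round, if the selected column is new and is the $l$th distinct one, fill its unrevealed entries from column $l$ of $\xi$. Then fill the unrevealed entries of the selected row with fresh uniform signs. The simulation can be coupled with the true process so that they agree until row $x^*$ is selected. Let $\mathcal E$ be the event that this happens within $T$ rounds.

The simulated play depends on $x^*$ only through $\xi$. Let $\E_0$ denote expectation when $\xi$ is uniform. Given $x^*=x$, the likelihood ratio of $\xi$ is $\Lambda_x=\prod_{l\le T}(1-b\xi_{x,l})$. It satisfies
\[
\E_0\Lambda_x^2=(1+b^2)^T\le d^{1/6},\qquad\E_0[\Lambda_x\xi_{x,l}]=-b.
\]
At most $T$ rows are selected, so by the Cauchy--Schwarz inequality
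\[
\Pr(\mathcal E)=\frac1d\,\E_0\sum_{x\text{ selected}}\Lambda_x\le\frac1d\sqrt{T\,d^{7/6}}\le d^{-1/4}.
\]
Under $\E_0$, the variable $U_l=\frac1d\sum_x\Lambda_x\xi_{x,l}$ has mean $-b$ and variance at most $d^{-5/6}$. If $l(t)$ is the index of $y^t$ among the distinct selected columns, then
\[
\E\,\xi_{x^*,l(t)}=\E_0U_{l(t)}\le-b+\Big(\sum_{l\le T}\mathrm{Var}_0\,U_l\Big)^{1/2}\le-b+d^{-1/4}.
\]
Outside $\mathcal E$ we have $A_{x^*y^t}=\xi_{x^*,l(t)}$. Therefore $\E A_{x^*y^t}\le-b+3d^{-1/4}$.

Since $y^*$ is independent of $A$ and of the play, $\E A_{x^ty^*}$ is the expected average of row $x^t$. The largest absolute average of a row other than $x^*$ has expectation at most $\sqrt{2\log(2d)/d}$, by the maximal inequality for sub-Gaussian variables. So $\E A_{x^ty^*}\ge-d^{-1/4}-\sqrt{2\log(2d)/d}$. The lemma follows from $b\ge d^{-1/6}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

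Let $\rho=\lambda/(1-\mu)>1$, and let $\kappa>0$ be a small constant depending on $\lambda$ and $\mu$. Form $k=\lfloor n/3\rfloor$ pairs of players, and call the other $n-2k\ge k$ players \emph{passive}. Each pair receives an independent copy of $(A,x^*,y^*)$. When it plays $(x,y)$, its row player pays $\kappa(1+A_{xy})/2$ and its column player pays $\kappa(1-A_{xy})/2$.

Call a profile \emph{special} if every pair plays its $(x^*,y^*)$, and fix a special profile $s^*$. For profiles $s,s'$, let $G_{s'}(s)$ be the sum of $g_{i,s_i'}(s)$ over the paired players. A pair that plays $(x,y)$ in $s$ and $(x',y')$ in $s'$ contributes $\frac\kappa2(A_{xy'}-A_{x'y})$. So $|G_{s'}(s)|\le\kappa k$, and $G_{s^*}(s)=0$ for special $s$. Give the passive players equal costs, chosen so that
\[
C(s)=\begin{cases}k/(2\rho)&\text{if $s$ is special},\\ k/2+G_{s^*}(s)/(1-\mu)&\text{otherwise.}\end{cases}
\]
Their total cost is $C(s)-\kappa k$. For small $\kappa$ this lies in $[0,k]$, so all costs are in $[0,1]$, and $\opt=k/(2\rho)$.

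No cost depends on the action of a passive player. Smoothness therefore asks that $(1-\mu)C(s)-G_{s'}(s)\le\lambda C(s')$. For every $s$, the left side is at most
\[
(1-\mu)k/2+G_{s^*}(s)-G_{s'}(s).
\]
If $s'$ is special, this equals $\lambda C(s')$. Otherwise it is at most $(1-\mu)k/2+2\kappa k$, while $\lambda C(s')\ge\lambda k/2-\rho\kappa k$. Since $\lambda>1-\mu$, the game is $(\lambda,\mu)$-smooth for small $\kappa$.

The feedback of a pair consists of rows and columns of its own matrix. Lemma~\ref{lem:hidden} thus gives $\E G_{s^*}(s^t)\ge\kappa kb/4$. The play of a pair is independent of its $y^*$, so $s^t$ is special with probability at most $1/d$. For large $d$ and every $t\le T$,
\[
\E[C(s^t)]\ge\frac k2+\frac{\kappa kb}4-\frac k{2d}\ge\rho\,\opt+\frac{\kappa kb}8.
\]
Averaging over $t$, some game in the support of this distribution satisfies the claimed bound. \qed

\end{document}
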